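# Covering edge-coloured complete graphs by monochromatic trees of small diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vertices of every 4-edge-coloured complete graph can be covered by three monochromatic trees of diameter at most 5. Milićević proved the bound 160, and the best previous bound was 6. If distances may be measured in the whole colour class, we obtain the bound 4. We also show that Ryser's conjecture for $r$-coloured complete graphs implies its bounded-diameter version with diameter less than $4^r$, where the previous bound was triply exponential. For five colours we obtain diameter 96 unconditionally.

## 1. Introduction

All graphs are finite and all colourings are edge-colourings. A family of subgraphs *covers* a graph if it covers its vertices. A single vertex counts as a connected subgraph of any colour.

Ryser's conjecture says that every $r$-coloured graph with independence number $\alpha$ can be covered by $(r-1)\alpha$ monochromatic components. Let $D(r)$ be the least $d$ such that every $r$-coloured complete graph can be covered by at most $r-1$ monochromatic connected subgraphs of diameter at most $d$. Put $D(r)=\infty$ if there is no such $d$. Milićević [8] conjectured that $D(r)$ is always finite.

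### Previous results

Milićević [8] proved $D(4)\le160$, improved to 80 in the published version. DeBiasio, Kamel, McCourt and Sheats [5] proved $D(3)\le4$ and $D(4)\le6$. To our knowledge these are the best previous bounds.

Pokrovskiy [9] proved that whenever Ryser's conjecture holds for given $r$ and $\alpha$, it holds with subgraphs of diameter at most
$$9^{r^{2^{(r+\alpha)^{4r}}}}.\tag{1}$$
This gave the first bounds for $D(5)$ and for general 3-coloured graphs. For $r=2$, DeBiasio, Girão, Haxell and Stein [3] obtained diameter $8\alpha^2+12\alpha+6$.

### New results

**Theorem 1.** *Every 4-coloured complete graph can be covered*

*(a) by three monochromatic trees of diameter at most 5;*

*(b) by three monochromatic subgraphs of diameters at most 4, 4 and 5.*

*In particular, $D(4)\le5$.*

For trees the bound cannot be less than 4 (Section 6). We reach 4 if the paths for one of the three sets are allowed to leave that set.

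**Theorem 2.** *Every 4-coloured complete graph can be covered by two monochromatic trees of diameter at most 4 together with a set $X$ such that, for some colour $c$, any two vertices of $X$ are joined by a path of colour $c$ and length at most 4.*

Our third result applies to any number of colours.

**Theorem 3.** *Let $G$ be an $r$-coloured graph in which every induced subgraph can be covered by at most $k$ of its own monochromatic components. Then $G$ can be covered by at most $k$ monochromatic trees of radius at most $\binom{r+k}{r}-1$.*

This theorem and a small refinement of it give the following.

**Corollary 4.**

*(a) If Ryser's conjecture holds for $r$-coloured graphs with independence number $\alpha$, then it holds for them with trees of diameter at most $2\binom{(r-1)\alpha+r}{r}-2$. In particular, if it holds for $r$-coloured complete graphs, then*
$$D(r)\le\binom{2r}{r}-2<4^r.$$

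*(b) $D(5)\le96$.*

*(c) Every 3-coloured graph with independence number $\alpha$ can be covered by $2\alpha$ monochromatic trees of diameter at most $2\binom{2\alpha+3}{3}-2$. For two colours, $\alpha$ trees of diameter at most $\alpha^2+3\alpha$ suffice.*

*(d) For $r\in\{4,5\}$, every $r$-coloured complete bipartite graph with both parts nonempty can be covered by $2r-2$ monochromatic trees of diameter at most $2\binom{3r-2}{r}+2$.*

Part (a) replaces (1) by a bound that is singly exponential in $r$ for fixed $\alpha$, and polynomial in $\alpha$ for fixed $r$. Part (d) proves the cases $r=4,5$ of the bounded-diameter Gyárfás–Lehel conjecture as stated in [4, Conjecture 1.2], which was known for $r\le3$.

Two ideas in our proofs come from earlier work. Sorting vertices by their short monochromatic connections to a fixed vertex follows [5]. Repeatedly adding a vertex missed by a tentative cover appears in [9]. We bound the length of that process by the triangular independence argument familiar from the skew Bollobás theorem [6, 7].

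## 2. Four colours: two lemmas

In Sections 2–4 we fix a complete graph on $V$, coloured with $1,2,3,4$. Let $d_i$ be the distance in the graph of all edges of colour $i$, and put
$$N_i[v]=\{w:d_i(v,w)\le1\},\qquad B_i(v)=\{w:d_i(v,w)\le2\}.$$
We call $B_i(v)$ a *ball*. By breadth-first search, it is spanned by a tree of colour $i$ and diameter at most 4. Similarly, if the edge $uv$ has colour $i$, then $B_i(u)\cup B_i(v)$ is spanned by a tree of colour $i$ and diameter at most 5.

Theorems 1 and 2 both hold if three balls cover $V$. **In Sections 2–4 we therefore assume that**
$$\text{no three balls cover }V.\tag{$*$}$$

Call $u,v$ *$i$-close* if $d_i(u,v)\le2$, and *$i$-far* otherwise. We use two facts repeatedly.

- If $u,v$ are $i$-far, then no vertex sends colour $i$ to both.
- If $u,v$ are $i$-close, then $N_i[u]\cup N_i[v]$ lies in one ball, namely $B_i(m)$ for any $m\in N_i[u]\cap N_i[v]$.

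Let $T(u,v)$ be the set of colours in which $u,v$ are close. For $u\ne v$ it contains the colour of $uv$. Call the pair *tight* if $|T(u,v)|=4$.

**Lemma 5.** *No pair has $|T(u,v)|=3$.*

*Proof.* Suppose $T(u,v)=\{1,2,3\}$. No vertex sends colour 4 to both $u$ and $v$, so the sets $N_i[u]\cup N_i[v]$ for $i=1,2,3$ cover $V$. Each lies in a ball, contradicting $(*)$. ∎

**Lemma 6.** *There are no three vertices and two distinct colours such that the vertices are pairwise far in both colours.*

*Proof.* Call such a triple *bad*. We first prove:

> The three edges of a bad triple have the same colour, and its vertices are pairwise far in each of the other three colours. $\quad(\dagger)$

Let $x,y,z$ be pairwise 1-far and 2-far. Their edges have colours in $\{3,4\}$, so by symmetry we may assume that $xy$ and $xz$ have colour 4. Every other vertex sends at most one edge of colour 1 and at most one of colour 2 to the triple. Hence
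$$V=B_4(x)\cup N_3[x]\cup N_3[y]\cup N_3[z].$$
If two of $x,y,z$ were 3-close, three balls would cover $V$. So they are pairwise 3-far, and $(\dagger)$ follows.

Now suppose that $x,y,z$ is a bad triple with edges of colour 4. By $(*)$ there is a vertex $w$ that is 1-far from all three. It sends no edge of colour 1 to the triple, and at most one of each of colours 2 and 3. Thus it sends an edge of colour 4, and so it is 4-close to all three vertices.

By Lemma 5, each of the pairs $wx,wy,wz$ is 2-far or 3-far. Two of them, say $wx$ and $wy$, are far in the same one of these colours. Then $w,x,y$ is bad. By $(\dagger)$, the pairs $wx,wy$ have colour 4 and are far in colours $1,2,3$. It follows that $w,x,z$ is bad too, so the same holds for $wz$.

Thus $w,x,y,z$ span a clique of colour 4 and are pairwise far in colours $1,2,3$. Every other vertex must send colour 4 to one of them. So $B_4(x)=V$, contradicting $(*)$. ∎

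Given a vertex $x$ and colours $\{i,j,k,l\}=\{1,2,3,4\}$, define
$$H_{ij}=V\setminus\bigl(B_k(x)\cup B_l(x)\bigr),\qquad Y_{ij}=\{y\in H_{ij}:xy\text{ has colour }i\}.$$
Then $H_{ij}=H_{ji}$ is the disjoint union of $Y_{ij}$ and $Y_{ji}$, and it is nonempty by $(*)$. These sets have the following properties.

**(F1)** Any two vertices of $Y_{ij}$ are $i$-close, through $x$.

**(F2)** Any two vertices of $H_{ij}$ are $k$-close or $l$-close. Otherwise, together with $x$, they would contradict Lemma 6.

**(F3)** If $i\notin\{i',j'\}$ and $i'\notin\{i,j\}$, then no edge between $Y_{ij}$ and $Y_{i'j'}$ has colour $i$ or $i'$. Indeed, an edge of colour $i$ would make its end in $Y_{i'j'}$ $i$-close to $x$, and colour $i'$ is symmetric.

## 3. Proof of Theorem 1

We first find a ball and a monochromatic tree of diameter at most 5 such that the set $R$ of vertices they leave uncovered has the following property, for a suitable vertex $x$ and naming of the colours:
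$$R\subseteq H_{34},\text{ and all pairs inside }P=R\cap Y_{34}\text{ and inside }Q=R\cap Y_{43}\text{ are tight.}\tag{2}$$

*Case 1: no pair has $|T(u,v)|=2$.* Take any $x$ and use $B_1(x)$ and $B_2(x)$, so that $R=H_{34}$. By (F1) and (F2), a pair inside $P$ or inside $Q$ is close in at least two colours. By the case assumption and Lemma 5, it is tight.

*Case 2: some pair has $|T(x,u)|=2$.* Name the colours so that $xu$ has colour 1 and $T(x,u)=\{1,2\}$. There is a vertex $m$ such that $xm$ and $mu$ have colour 2. Use the ball $B_1(x)$ and a tree of diameter at most 5 spanning $B_2(x)\cup B_2(m)$.

Then $R\subseteq H_{34}$, and no vertex of $R$ sends colour 1 or 2 to $u$. Since $x,u$ are 3-far and 4-far, every vertex of $P$ sends colour 4 to $u$, and every vertex of $Q$ sends colour 3 to $u$. So a pair inside $P$ or inside $Q$ is both 3-close and 4-close. By (F2) it is close in a third colour, and by Lemma 5 it is tight.

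This proves (2). If $R$ lies in a ball, both parts of the theorem follow. So assume that it does not. In particular, $P$ and $Q$ are nonempty.

**(a)** Choose $p\in P$ and $q\in Q$, and let $c$ be the colour of $pq$. By (2), $R\subseteq B_c(p)\cup B_c(q)$. This set is spanned by a tree of colour $c$ and diameter at most 5.

**(b)** For each colour $c$, the set $N_c[P]=\bigcup_{p\in P}N_c[p]$ induces a subgraph of diameter at most 4 in colour $c$. This is because any two vertices of $P$ are joined by a path of colour $c$ and length at most 2, and that path lies in $N_c[P]$.

If $N_2[P],N_3[P],N_4[P]$ cover $V$, we are done. Otherwise some vertex $a$ sends colour 1 to all of $P$. Likewise, we may assume that some vertex $b$ sends colour 1 to all of $Q$. Put
$$E=\{z:d_1(z,a)+d_1(z,b)\le4\}.$$

Let $p\in P$. Since $R\not\subseteq B_2(p)$, some vertex of $Q$ is 2-far from $p$, and hence 1-close to $p$ by (F2). Thus $d_1(p,b)\le3$ and $p\in E$. Similarly $Q\subseteq E$, so $R\subseteq E$.

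A shortest path of colour 1 from $z\in E$ to $a$ stays in $E$, since each step reduces the distance to $a$ by one and increases the distance to $b$ by at most one. The same holds for shortest paths to $b$. For $z,z'\in E$, the resulting walks from $z$ to $z'$ through $a$ and through $b$ have total length at most 8. So $E$ induces a subgraph of diameter at most 4 in colour 1, and this completes the cover. ∎

## 4. Proof of Theorem 2

Suppose that the theorem fails, and fix a vertex $x$. The sets $B_k(x)$, $B_l(x)$ and $H_{ij}$ cover $V$. Therefore
$$\text{for every colour }c,\text{ every }H_{ij}\text{ contains two vertices with }d_c\ge5.\tag{3}$$

**Claim.** *For every ordered pair $i,j$ of distinct colours, the other two colours can be named $k,l$ so that some $a,b\in Y_{ij}$ satisfy*
$$d_k(a,b)\ge5\quad\text{and}\quad T(a,b)=\{i,l\}.$$

*Proof.* By symmetry it suffices to treat $Y_{34}$ and $Y_{43}$.

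*Step 1: four vertices of $H_{34}$.* By (3), choose $p,q,p',q'\in H_{34}$ with $d_1(p,q)\ge5$ and $d_2(p',q')\ge5$. No vertex is 1-close to both $p$ and $q$. No vertex is 2-close to both $p'$ and $q'$.

Exchanging $p$ and $q$ if necessary, assume that $p',q$ are 1-far. We apply (F2) three times.

- The pair $p',q$ is 2-close, so $q,q'$ is 2-far.
- Hence $q,q'$ is 1-close, so $p,q'$ is 1-far.
- Hence $p,q'$ is 2-close, so $p,p'$ is 2-far.

Each of the six pairs is far in some colour, so $K=\{p,q,p',q'\}$ has four elements. Using (F2) again,
$$\begin{aligned}&pp',\ p'q',\ q'q&&\text{are 1-close and 2-far;}\\&p'q,\ qp,\ pq'&&\text{are 2-close and 1-far.}\end{aligned}\tag{4}$$

Put $K_3=K\cap Y_{34}$ and $K_4=K\cap Y_{43}$. By (4), (F1) and Lemma 5,
$$\text{distinct vertices of }K_3\text{ are 4-far, and distinct vertices of }K_4\text{ are 3-far.}\tag{5}$$

*Step 2: $|K_3|=|K_4|=2$.* Let $v\in H_{12}$. Put $s=2$ if $v\in Y_{12}$, and $s=1$ if $v\in Y_{21}$. By (F3), the edges from $v$ to $K_3$ have colours in $\{s,4\}$, and those to $K_4$ have colours in $\{s,3\}$.

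By (4), no three vertices of $K$ are pairwise $s$-close, so at most two of these four edges have colour $s$. By (5), at most one has colour 4 and at most one has colour 3. Consequently
$$v\text{ sends exactly one edge of colour 4 to }K_3\text{ and exactly one of colour 3 to }K_4.\tag{6}$$

Since $H_{12}\ne\emptyset$, both $K_3$ and $K_4$ are nonempty. If one of them were a single vertex, then by (6) a ball centred there would contain $H_{12}$. Together with $B_3(x)$ and $B_4(x)$, that ball would cover $V$. Hence $|K_3|=|K_4|=2$.

In particular, each of $Y_{34}$ and $Y_{43}$ contains a pair that is not tight. Applying Steps 1 and 2 with $\{1,2\}$ and $\{3,4\}$ exchanged gives
$$\text{each of }Y_{12}\text{ and }Y_{21}\text{ contains a pair that is not tight.}\tag{7}$$

*Step 3: the sets $K_3,K_4$ are $\{p,q\},\{p',q'\}$ in some order.* We exclude the other two partitions of $K$ into pairs.

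Suppose the parts are $\{p,p'\}$ and $\{q,q'\}$. By Step 2, each $v\in Y_{21}$ sends exactly one edge of colour 1 to each part. The only 1-close pair meeting both parts is $p'q'$. So $v$ sends colour 1 to $p'$ and $q'$. It sends colour 4 to whichever of $p,q$ lies in $K_3$, colour 3 to the other, and colour 2 to $x$. Thus any two vertices of $Y_{21}$ have a common neighbour in every colour, contradicting (7).

Suppose the parts are $\{p,q'\}$ and $\{p',q\}$. The only 2-close pair meeting both parts is $pq$. The same argument shows that all pairs in $Y_{12}$ are tight, again contradicting (7).

So one of $Y_{34},Y_{43}$ contains $p,q$, and the other contains $p',q'$. The Claim now follows from (F1), (4) and (5). ∎

Apply the Claim with $j=4$. For each $i\in\{1,2,3\}$ we obtain vertices $a_i,b_i\in Y_{i4}$ and colours $\varphi(i),\psi(i)$ such that $\{i,\varphi(i),\psi(i)\}=\{1,2,3\}$ and
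$$d_{\varphi(i)}(a_i,b_i)\ge5,\qquad T(a_i,b_i)=\{i,\psi(i)\}.$$

Fix $i$, and write $k=\varphi(i)$ and $h=\psi(i)$. By (F3), the four edges between $\{a_i,b_i\}$ and $\{a_h,b_h\}$ have colours in $\{k,4\}$. The pair $a_i,b_i$ is far in both of these colours, so each of $a_h,b_h$ sends it one edge of each colour.

Since $a_h,b_h$ are 4-far, the two edges of colour 4 form a perfect matching between the two pairs. Hence so do the two edges of colour $k$. This gives
$$5\le d_k(a_i,b_i)\le d_k(a_h,b_h)+2,$$
so $k\notin T(a_h,b_h)=\{h,\psi(h)\}$. As $\psi(h)\in\{i,k\}$, we conclude that $\psi(h)=i$.

Thus $\psi$ is an involution of $\{1,2,3\}$ with no fixed point, which is impossible. This proves Theorem 2. ∎

## 5. Any number of colours

The *type* of a family of monochromatic subgraphs is the vector $(m_1,\dots,m_r)$, where $m_i$ is the number of members of colour $i$. A set $M\subseteq\mathbb Z_{\ge0}^r$ is a *down-set* if $m\in M$ and $0\le m'\le m$ coordinatewise imply $m'\in M$.

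**Theorem 7.** *Let $G$ be an $r$-coloured graph, let $S\subseteq V(G)$, and let $M\subseteq\mathbb Z_{\ge0}^r$ be a finite nonempty down-set. Suppose that, whenever $S\subseteq U\subseteq V(G)$, the graph $G[U]$ has a cover by its own monochromatic components with type in $M$. Then $G$ has a cover with type in $M$ by monochromatic trees of radius at most $|M|+|S|-1$.*

Theorem 3 is the case $S=\emptyset$ and $M=\{m:\sum_i m_i\le k\}$, for which $|M|=\binom{r+k}{r}$.

*Proof.* Put $N=|M|$ and $\rho=N+|S|-1$, and let $d_i$ denote distance in colour $i$ in $G$. Suppose that the required cover does not exist.

Starting from $U_0=S$, do the following for $t=1,\dots,N+1$. Choose a cover of $G[U_{t-1}]$ by its monochromatic components with type in $M$, taking the empty cover if $U_{t-1}=\emptyset$. Represent each chosen component by a pair $(u,i)$, where $u$ is one of its vertices and $i$ is its colour. Let $C_t$ be the set of these pairs.

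For $(u,i)\in C_t$, the set $\{v:d_i(u,v)\le\rho\}$ is spanned by a tree of colour $i$ and radius at most $\rho$. By assumption these trees do not cover $G$. So, if $t\le N$, we can choose $v_t$ with
$$d_i(u,v_t)>\rho\quad\text{for all }(u,i)\in C_t,\tag{8}$$
and put $U_t=U_{t-1}\cup\{v_t\}$.

Now consider the final graph $F=G[U_N]$. It has at most $\rho+1$ vertices, so each of its monochromatic components has diameter at most $\rho$. For each colour $i$, label the components of $F$ in that colour by distinct real numbers. For $v\in U_N$, let $z_i(v)$ be the label of the component of colour $i$ containing $v$, and put $z(v)=(z_1(v),\dots,z_r(v))$. Define
$$f_t(X_1,\dots,X_r)=\prod_{(u,i)\in C_t}\bigl(X_i-z_i(u)\bigr)\qquad(1\le t\le N+1),$$
where an empty product is 1.

Each $f_t$ is a nonzero polynomial. Since $M$ is a down-set, $f_t$ lies in the $N$-dimensional space spanned by the monomials $X_1^{m_1}\cdots X_r^{m_r}$ with $m\in M$. Moreover:

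- If $s<t$, then $f_t(z(v_s))=0$. Indeed, $v_s\in U_{t-1}$, so for some $(u,i)\in C_t$ the vertices $v_s$ and $u$ are connected in colour $i$ in $G[U_{t-1}]$, and hence in $F$.
- If $t\le N$, then $f_t(z(v_t))\ne0$. Otherwise, for some $(u,i)\in C_t$, the vertices $v_t$ and $u$ would lie in one component of $F$ of colour $i$. This would give $d_i(u,v_t)\le\rho$, contrary to (8).

Suppose that $\sum_{t=1}^{N+1}\lambda_tf_t=0$. Evaluating successively at $z(v_1),\dots,z(v_N)$ gives $\lambda_1=\dots=\lambda_N=0$. Then $\lambda_{N+1}=0$, since $f_{N+1}\ne0$. We have found $N+1$ linearly independent elements of an $N$-dimensional space, a contradiction. ∎

**Proof of Corollary 4.**

(a) Let $G$ have independence number $\alpha$. Each induced subgraph has independence number at most $\alpha$, and adding isolated vertices raises it to exactly $\alpha$. So each induced subgraph is covered by at most $(r-1)\alpha$ monochromatic components, and Theorem 3 applies. For $\alpha=1$, use $2\binom{2r-1}{r}=\binom{2r}{r}$.

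(b) We use the following refinement of a theorem of Tuza, proved in [5, Section 3]: *every 5-coloured complete graph can be covered by at most four monochromatic components whose colours either all lie in $\{1,2\}$ or all lie in $\{3,4,5\}$.* The possible types of such covers form a down-set of size
$$\binom62+\binom73-1=49.$$
Theorem 7 with $S=\emptyset$ gives a cover by at most four trees of radius at most 48.

(c) Ryser's conjecture holds for $r=3$ by Aharoni's theorem [1], and for $r=2$ by Kőnig's theorem. (See [5, Section 1] for the translation from hypergraphs to colourings.) Apply (a).

(d) Chen, Fujita, Gyárfás, Lehel and Tóth [2] proved that, for $2\le r\le5$, every $r$-coloured complete bipartite graph with both parts nonempty is covered by at most $2r-2$ monochromatic components. Let $S$ consist of one vertex from each part, so that their theorem applies to every induced subgraph containing $S$. Apply Theorem 7 with $M=\{m:\sum_i m_i\le2r-2\}$. The resulting trees have radius at most $\binom{3r-2}{r}+1$. ∎

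## 6. The remaining gap for four colours

A standard random colouring (compare [5]) shows that three trees of diameter at most 3 do not suffice. Colour the edges of $K_n$ independently and uniformly with four colours. A tree of colour $c$ and diameter at most 3 lies in $N_c[u]\cup N_c[v]$ for some vertices $u,v$.

There are $O(n^6)$ choices of centres and colours for three such sets. For a fixed choice, each vertex other than the centres is uncovered with probability at least $4^{-6}$, independently of the others. So the probability that some choice covers $K_n$ is $O\bigl(n^6(1-4^{-6})^{n-6}\bigr)$, which tends to zero.

The optimal diameter in Theorem 1(a) is therefore 4 or 5. We have not determined which, nor whether $D(4)\le4$. Theorem 2 does not imply the latter, because its connecting paths may leave $X$.
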